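# The Computational Power of Noisy Benenson Automata

Claude

*Autonomous unpublished manuscript*

**Abstract**

A molecular "smart drug" must reach the right decision with unreliable chemistry. In the design of Benenson et al., a restriction enzyme shortens a DNA molecule step by step under the control of input-dependent rule molecules. Soloveichik and Winfree showed that without errors a constant cutting range suffices for every Boolean function, and they left open what can be computed with errors. We answer this question in a model with leaking rules, mismatched sticky ends and slipped cuts. When slips decay exponentially with distance, *the least cutting range that computes a function reliably equals its circuit depth*, up to constant factors. This holds for each function, however long the molecule and its sticky ends may be. In particular, logarithmic range gives exactly NC¹. When slips are bounded, constant range suffices and the cost moves to the sticky ends. When slips follow a power law, the range measures space. The main lower bound comes from a general method that limits the depth of any computation carried out in a noisy memory. For example, a register with Gaussian noise of standard deviation $\xi$ supports depth $\Theta(1/\xi^2)$.

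## 1 Introduction

A drug that diagnoses a cell before acting on it has to compute with molecules, and molecules make mistakes. Benenson et al. [5], building on [6], demonstrated a candidate design *in vitro*. Its program is a long DNA *state molecule* with a single-stranded overhang, the *sticky end*. A short *rule molecule* with a complementary end attaches and directs a type IIS restriction enzyme to remove a set number of bases. This exposes the next sticky end. The inputs switch rule molecules on and off, and the output depends on how far the cutting proceeds.

Soloveichik and Winfree [15] abstracted this process into *Benenson automata*. The resources are the sticky end size $S$, the cutting range $D$ and the length $L$ of the state molecule. The first two are expensive, because they are properties of the enzyme. Using Barrington's theorem [4], they showed that $D=O(1)$ and $S=O(\log n)$ suffice for every function of $n$ bits. With polynomial length as well, the automata compute exactly NC¹, the function families of logarithmic circuit depth.

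These results assume that every reaction is correct. The authors identified faulty attachment and cutting as the main obstacle to using their constructions, and asked for a formalization and characterization of error-robust computation. The concern is well founded. Lundin et al. [9] assayed fourteen type IIS enzymes and found that the cutting distance slips at rates from 1% to 54%.

We give a formalization and a matching characterization. Inactive rules may fire, rules may attach to the wrong sticky end, and cuts may slip. For exponentially decaying slips, we prove that the range needed to compute $f$ is proportional to the circuit depth of $f$. Thus NC¹ survives at logarithmic range, with no requirement that the error rates be small. On the other hand, almost all functions need range $\Theta(n)$, and no amount of DNA can make up for a smaller range.

The construction is simple, and most of the work is in the converse. It has long been known that noise makes a finite device forget. Rabin [14] proved this for probabilistic automata with positive transitions, and Maass and Orponen [10] and Maass and Sontag [11] drew the consequences for analog networks. Niesen, Fragouli and Tuninetti [12] studied the loss of information along cascades of channels. Aharonov et al. [3] showed that polynomial-size noisy reversible circuits compute NC¹, by an entropy argument specific to reversibility.

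In our setting, forgetting shows that only $2^{O(D)}$ steps matter. The usual simulation of that many steps on $D$ states has depth $O(D\log D)$. This is the same logarithmic loss that leaves the error-free bound of [15] at $O(\log n\log\log n)$ when $D=O(\log n)$. We remove it by using the noise at every time scale. Over roughly $2^j$ steps, only $O(1+D/j)$ states stay distinguishable, and the costs of all the scales add up to $O(D)$. The argument is not specific to DNA, and we also apply it to arbitrary noisy memories.

## 2 Formalization of Noisy Benenson Automata

Fix an alphabet $\Sigma$ with at least two symbols. Logarithms are to base 2. Circuits use NOT gates, constants, and AND and OR gates of fan-in two. We write $C(f)$ for the least depth of a circuit for $f$, and $H(f)\ge2$ for the least number of nodes in a branching program for $f$, counting both sinks. All models are non-uniform.

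**Definition 1** ([15]) *An $(S,D,L)$-automaton with $n$ inputs consists of a state string $\sigma\in\Sigma^L$, an output position $p$, and a set $\mathcal R$ of rules $(i,b,\omega,d)$, where $1\le i\le n$, $b\in\{0,1\}$, $\omega\in\Sigma^S$ and $1\le d\le D$. Such a rule is* active *on input $x$ if $x_i=b$.*

The *position* $u$ is the number of symbols removed so far. For $u\le L-S$, the exposed sticky end $\omega_u$ consists of the next $S$ symbols. The automata we construct are deterministic in the sense of [15]: each sticky end in use has two rules, for the two values of one input. Our lower bounds allow any set of rules.

Errors are described by a *leak* $0<\lambda<1$, a *mismatch factor* $0\le\mu<1$, and a *slip law* $\nu$. For each range $D$ and intended distance $d$, the slip law gives a distribution $\nu(d,\cdot)$ on the actual distance in $\{1,\dots,D\}$. Rules compete for the sticky end, as in the stochastic automata of [1].

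**Definition 2** *At position $u\le L-S$ on input $x$, the* weight *of the rule $(i,b,\omega,d)$ is $\mu^h$ if the rule is active and $\lambda\mu^h$ otherwise. Here $h$ is the Hamming distance between $\omega$ and $\omega_u$, and $0^0=1$. A position is* dead *if it exceeds $L-S$ or all weights there vanish, and* live *otherwise.*

*A run starts at position 0. At a live position $u$ it chooses a rule with probability proportional to its weight, and moves to $u+e$ with probability $\nu(d,e)$. It ends at the first dead position it visits, and accepts if that position is at least $p$.*

Since $\lambda>0$, the set of dead positions does not depend on $x$. If $S<D$, the last cut may overshoot the string, and we record its nominal position. This never happens in our constructions.

**Definition 3** *A random device computes $f$ with* margin *$\gamma$ if, for some $a$, it accepts with probability at least $a+\gamma$ when $f(x)=1$ and at most $a-\gamma$ when $f(x)=0$. It has* error *$\delta$ if it outputs $f(x)$ with probability at least $1-\delta$ for every $x$. It is* reliable *if it has error $1/3$.*

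Small margins model a vote among many molecules, as used in [5]. Let $\tau(r)$ be the supremum, over $D$ and $d$, of the probability that $|e-d|>r$.

**Definition 4** *A slip law is*

- exponential *if $\tau(r)$ decays at least exponentially and, for some constant $0<\theta<1$,*
$$\nu(d,e-1)\ge\theta\,\nu(d,e)\qquad(2\le e\le D);\tag{1}$$
- bounded *if $\tau(r)=0$ for some $r$;*
- a power law *if $\nu(d,e)\propto(1+|e-d|)^{-\alpha}$ for a constant $\alpha>1$.*

Condition (1) says that cutting one base shorter is less likely by at most a constant factor. The law $\nu(d,e)\propto\theta^{|e-d|}$ is exponential. Implicit constants below may depend on $\Sigma$, $\lambda$, $\mu$ and the slip law.

## 3 Characterizing the Computational Power of Noisy Benenson Automata

Our main result is the following. Part (a) is proved in Section 4 and part (b) in Section 5.

**Theorem 5** *Suppose the slip law is exponential.*

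(a) *For $0<\delta\le1/3$, every $f$ is computed with error $\delta$ by a deterministic automaton in which $S$, $D$ and $\log L$ are all $O(C(f)+\log(1/\delta))$.*

(b) *If an $(S,D,L)$-automaton computes $f$ with margin $\gamma$, then $C(f)=O(D+\log(1/\gamma))$, whatever $S$ and $L$ may be.*

**Corollary 6** *Under an exponential slip law, the least range that computes $f$ reliably is $\Theta(C(f)+1)$. In particular, automata of range $O(\log n)$ reliably compute exactly NC¹.*

For NC¹, polynomial length and logarithmic sticky ends suffice. Longer molecules, larger sticky ends and votes with inverse-polynomial margin do not enlarge the class. Even the conjunction of $n$ inputs, the kind of test performed in [5], needs range $\Theta(\log n)$.

If the enzyme never slips far, constant range is restored. Mismatches then impose a similar cost on the sticky ends.

**Theorem 7** *Suppose the slip law is bounded.*

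(a) *Every $f$ is computed reliably by a deterministic automaton with $D=O(1)$ and with $S$ and $\log L$ both $O(C(f)+1)$.*

(b) *Let $\mu>0$ and fix $D$. If an $(S,D,L)$-automaton reliably computes a function $f$ of $n\ge2$ inputs, then $C(f)=O(S+\log n)$, whatever $L$ may be.*

So for bounded slips and $\mu>0$, the enzymes considered efficient in [15], with $D=O(1)$ and $S=O(\log n)$, again compute exactly NC¹. Heavy tails select a different complexity measure.

**Theorem 8** *Under a power law, the least range $D$ that computes $f$ reliably satisfies $\log(D+1)=\Theta(\log H(f))$. In particular, polynomial range gives exactly non-uniform logarithmic space.*

Section 6 gives a counterpart of Theorem 5 for general noisy memories.

## 4 Simulating Branching Programs and Circuits despite Errors

A branching program of width $J$ and length $K$ has layers $0,\dots,K$, each with nodes $0,\dots,J-1$. It starts at node 0 of layer 0. Each node before the last layer reads one input and has a 0-edge and a 1-edge to the next layer. Each node of the last layer accepts or rejects. We first protect such a program against wrong readings, and then lay it out along a state string.

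### 4.1 Tolerating Leaks

Suppose each reading is wrong independently with probability $\varepsilon<1/2$. A majority vote would need a growing counter. We instead wait for a long run of equal readings, an idea from Cover's work on testing with finite memory [8].

Replace the reading of $x_i$ by $t=\lceil m(1-\varepsilon)^{-m}\rceil$ trials of $m$ readings each. Take $x_i$ to be 1 if some trial consists entirely of ones. Besides the original node, the program remembers one of three things: some trial has succeeded, the current trial is intact, or the current trial is spoiled. So the width triples.

If $x_i=1$, all trials fail with probability at most $\exp(-t(1-\varepsilon)^m)\le e^{-m}$. If $x_i=0$, some trial succeeds with probability at most
$$t\varepsilon^m\le(m+1)\left(\frac{\varepsilon}{1-\varepsilon}\right)^m.$$
Both bounds are at most $\delta/K$ for some $m=O(\log(K/\delta))$. The new length is $Ktm$, and a union bound over the $K$ layers gives the following.

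**Lemma 9** *Fix $\varepsilon<1/2$ and let $\delta\le1/3$. A program of width $J$ and length $K$ can be replaced by one of width $3J$ and length $(K/\delta)^{O(1)}$ that has error $\delta$ when readings are independently wrong with probability $\varepsilon$.*

### 4.2 Tolerating Slips and Mismatches

Take a program of width $J\ge2$ and length $K$ that has error $\delta$ when readings are wrong with probability $\varepsilon=\lambda/(1+\lambda)$. Redirect its last edges so that it accepts at node $J-1$ and rejects at node 0. Choose $r$ with $\tau(r)\le\delta/K$, and put $W=2r+1$ and $D=2JW$.

Represent node $j$ of layer $k$ by a *lane*: the $W$ consecutive positions starting at $(kJ+j)W$. Set
$$L=KJW+S-1,\qquad p=(KJ+J-1)W.$$
The positions with sticky ends are then exactly those in the lanes of layers $0,\dots,K-1$.

Let $u$ lie in the lane of a node that reads $x_i$. For each $b$, include the rule $(i,b,\omega_u,d)$, where $u+d$ is the center of the lane reached by the $b$-edge. We have $r+1\le d\le D-r-1$. A cut that slips by at most $r$ therefore lands in the correct lane. Slips do not accumulate, since the next rule again aims at a center. There are $KD$ rules in all.

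It remains to choose $\sigma$, which we do uniformly at random. Fix positions $u<v$ and compare $\omega_u$ with $\omega_v$ from left to right. Each comparison involves a symbol of $\omega_v$ that has not been examined before, even if the two windows overlap. So the comparisons are independent, and each finds a difference with probability at least $1/2$. By Hoeffding's inequality, the Hamming distance is less than $S/4$ with probability at most $e^{-S/8}$.

Choose $S\ge D$ so that
$$(KD)^2e^{-S/8}<1\qquad\text{and}\qquad K^2D\,\mu^{S/4}\le\delta.$$
By the first inequality, some $\sigma$ has all its sticky ends at mutual distance at least $S/4$. We use this $\sigma$.

At a live position, the active matching rule has weight 1, and the mismatched rules have total weight at most $KD\mu^{S/4}\le\delta/K$. Given that a matching rule is chosen, it is the inactive one with probability $\varepsilon$. We can therefore couple the run to the program with wrong readings, so that they agree until the first mismatch or the first slip longer than $r$. Such a fault occurs within $K$ steps with probability at most $2\delta$. This proves the next lemma.

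**Lemma 10** *Suppose a program of width $J\ge2$ and length $K$ computes $f$ with error $\delta$ when readings are independently wrong with probability $\lambda/(1+\lambda)$. If $\tau(r)\le\delta/K$, then a deterministic automaton computes $f$ with error $3\delta$, where*
$$D=2J(2r+1),\qquad S=D+O(\log(KD/\delta)),\qquad L\le KD+S.$$

### 4.3 Simulating Circuits

**Lemma 11** (Barrington [4]) *A function of circuit depth $C$ has a branching program of width 5 and length at most $4^C$.*

Apply Lemmas 11, 9 and 10 in turn, with $\delta/3$ in place of $\delta$. The protected program has width 15 and length $K=2^{O(C(f)+\log(1/\delta))}$. For exponential slips we can take $r=O(\log(K/\delta))$, which proves Theorem 5(a). For bounded slips $r$ is constant, which proves Theorem 7(a).

A program with $H$ nodes can be put in layered form with width and length $H$. Under a power law $\tau(r)=O(r^{1-\alpha})$, so Lemmas 9 and 10 give $D=H^{O(1)}$. This is one direction of Theorem 8.

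## 5 Shallow Circuits to Simulate Noisy Benenson Automata

**Lemma 12** *Suppose (1) holds. For every automaton of range $D$ and every $0<\gamma\le1/2$, there is a random circuit of depth $O(D+\log(1/\gamma))$ whose acceptance probability on each input is within $\gamma/2$ of the automaton's.*

Theorem 5(b) follows once the randomness is removed. We use Adleman's argument [2], taking care that the depth does not grow with the number of inputs.

**Lemma 13** *If a random circuit of depth at most $C$ computes $f$ with margin $\gamma$, then $C(f)=O(C+\log(1/\gamma))$. If a random branching program with at most $H$ nodes does so, then $H(f)\le(H/\gamma)^{O(1)}$.*

*Proof.* If $f$ depends on $x_i$, there are two inputs that differ only in bit $i$ and whose acceptance probabilities differ by at least $2\gamma$. So the circuit contains $x_i$ with probability at least $2\gamma$. Each circuit contains at most $2^C$ variables, and hence $f$ depends on $n'\le2^C/\gamma$ variables. Set the others to 0.

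Sample $O((n'+1)/\gamma^2)$ circuits independently. By Hoeffding's inequality and a union bound, for some sample the fraction of accepting circuits is on the correct side of $a$ for all $2^{n'}$ inputs. A threshold of $k$ bits has depth $O(\log k)$, which gives the first claim. For branching programs, replace $2^C$ by $H$ and run the samples in sequence with a counter. ∎

To prove Lemma 12, we follow the runs from all starting positions at once, using shared randomness as in [13]. Noise makes these runs merge. A long stretch of the molecule then has few possible outcomes, and maps with few outcomes can be composed in small depth.

### 5.1 Composing Maps That Merge

Let $V$ be a set of $N\ge2$ states. A *random map* $F$ is a randomly chosen family of functions $F^x:V\to V$, one for each input $x$. The *table* of $F^x$ consists of the $N^2$ bits $[F^x(v)=v']$, and its *rank* is the size of its image.

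**Definition 14** *A random map has* local depth *$\Delta$ if, for every outcome, each bit of its table is computed from $x$ in depth $\Delta$. It has* profile *$N\ge M_0\ge M_1\ge\dots\ge1$ if, for every $x$, every $j$ and every $A\subseteq V$ with $|A|>M_j$, the function $F^x$ merges two elements of $A$ with probability at least $2^{-j}$.*

**Lemma 15** *For each $x$ and each integer $h\ge1$, a composition of at least $2^jNh$ independent maps with profile $(M_j)$ has rank at most $M_j$, except with probability $Ne^{-h}$.*

*Proof.* Split the first $2^jNh$ maps into $N$ phases of equal length. A phase that begins with an image larger than $M_j$ fails to shrink it with probability at most $(1-2^{-j})^{2^jh}\le e^{-h}$. The image can shrink at most $N-1$ times. So if the final rank exceeds $M_j$, some phase has failed. ∎

**Lemma 16** *Let $F_1,\dots,F_T$ be independent random maps with local depth $\Delta$ and profile $(M_j)$, and let $0<\eta\le1/2$. There is a random circuit of depth*
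$$\Delta+O\Bigg(\sum_{j=0}^{\lceil\log T\rceil}\log(2M_j)+\log N\cdot\log\Big(N\log\frac T\eta\Big)\Bigg)$$
*that, for each $x$, computes the table of $F_T^x\circ\dots\circ F_1^x$ except with probability $\eta$.*

*Proof.* Put $h=\lceil\ln(NT/\eta)\rceil$ and $\beta=\lceil\log(Nh)\rceil$. Arrange the maps as the leaves of a $2^\beta$-ary tree of height $\lceil(\log T)/\beta\rceil$, filled from the left. A node stands for the composition of the maps below it. A node at level $k$ is *full* if it has $2^{\beta k}$ leaves. Every child other than the last child of its parent is full.

Put $r_0=N$ and $r_k=M_{\beta(k-1)}$ for $k\ge1$. A full node at level $k\ge1$ has at least $2^{\beta(k-1)}Nh$ leaves, and there are at most $T$ such nodes. Fix $x$. By Lemma 15, except with probability $\eta$, every full node at every level $k$ has rank at most $r_k$. Our circuit will be correct whenever this holds.

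Consider a node whose children $\phi_1,\dots,\phi_c$ lie at level $k$, where $c\ge2$. For $i<c$, number the elements of the image of $\phi_i$ in increasing order. The bit "$v$ is element number $a$ of this image" can be computed from the table of $\phi_i$ in depth $O(\log N)$, by taking ORs of columns and counting.

In a further $O(\log N)$ levels, rewrite the tables in terms of these numbers. Then $\phi_1$ becomes an $N\times r_k$ Boolean matrix, $\phi_c$ becomes an $r_k\times N$ matrix, and the others become $r_k\times r_k$ matrices. Their Boolean product is the table of the parent. All inner dimensions equal $r_k$, so a balanced product tree has depth $O(\beta\log(2r_k))$. This absorbs the $O(\log N)$ terms, since $\log N\le\beta$.

Levels $k=0$ and $k=1$ cost $O(\beta\log N)$. For $k\ge2$, monotonicity of the profile gives
$$\beta\log(2r_k)\le\sum_{j=\beta(k-2)+1}^{\beta(k-1)}\log(2M_j).$$
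These ranges of $j$ are disjoint and lie below $\log T$. Adding the costs proves the lemma. ∎

### 5.2 The Automaton as a Sequence of Random Maps

Divide the positions into blocks of length $D$, so that block $t$ consists of the positions $tD+y$ with *offset* $0\le y<D$. No cut can skip a block. Let
$$V=\{0,\dots,D-1\}\cup\{\mathrm{acc},\mathrm{rej}\}.$$
The map $F_t$ fixes acc and rej. It sends an offset $y$ to the offset at which a run from $tD+y$ enters block $t+1$, or to the output if that run ends in block $t$. We specify the randomness as follows.

*Choosing a rule.* Each live position $u$ draws its own list of independent candidate rules, with probabilities proportional to $\mu^h$, where $h$ is the Hamming distance from $\omega_u$. Each candidate is independently flagged with probability $\lambda$. The chosen rule is the first candidate that is active or flagged. This gives the distribution in Definition 2, and the list does not depend on $x$.

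*Cutting.* Each live position $u$ also draws its own uniform random number. Given the chosen distance $d$, this number selects, according to $\nu(d,\cdot)$, either a landing position inside the block or the event that the cut leaves the block.

*Leaving the block.* Let $\pi_{u,d}$ be the distribution of the new offset, given that the cut leaves the block. List the offsets with 0 first and the rest in decreasing order of the largest power of two dividing them. One uniform number $U_t\in[0,1)$ is shared by the whole block. The new offset is the first in the list at which the cumulative mass of $\pi_{u,d}$ exceeds $U_t$.

A run visits each position at most once and leaves each block at most once. Each individual run therefore has the correct distribution. Different blocks use independent randomness, so the maps $F_t$ are independent.

If only $T$ of the maps are used, we truncate their lists to length $\ell=O(\log(TD/\eta))$, with the last candidate as a default. For suitable $\ell$ this changes the result with probability at most $TD(1-\lambda)^\ell\le\eta$.

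Once the randomness is fixed, the successor of a position is given by a decision list of length $\ell$, which has depth $O(\log 2\ell)$. A bit of the table of $F_t$ is an OR, over at most $2^D$ paths through the block, of an AND of at most $D$ successor tests. So the truncated maps have local depth
$$\Delta=O(D+\log\ell).\tag{2}$$

### 5.3 Shortening the State String

The state string may be arbitrarily long and may have dead positions anywhere. We show that only a few of its blocks matter.

**Lemma 17** *Suppose that $0<q\le1$ and $\nu(d,e)\ge q\sum_{e'\ge e}\nu(d,e')$ for all $d$ and $e$. For $0<\eta\le1/2$, there is a subsequence of $T\le(2/(q\eta))^{O(1)}$ of the maps $F_t$ with the following property. On every input, its composition sends $0$ to* acc *with probability within $2\eta$ of the automaton's acceptance probability.*

*Proof.* Let $s$ be a dead position. By hypothesis, a cut that reaches or passes $s$ lands exactly on $s$ with conditional probability at least $q$. Hence
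$$\Pr[\text{the run passes }s]\le(1-q)\Pr[\text{the run reaches or passes }s].$$
Let $m=\lceil q^{-1}\ln(1/\eta)\rceil$. The run passes the first $m$ dead positions with probability at most $(1-q)^m\le\eta$. So, at a cost of $\eta$, we may discard all blocks after the one containing the $m$th dead position.

Call a remaining block *marked* if it contains a dead position. There are at most $m$ marked blocks, each preceded by a possibly empty stretch of unmarked ones.

The hypothesis also gives $\pi_{u,d}(0)\ge q$. If block $t$ is unmarked and $U_t<q$, then $F_t$ sends every offset to 0, on every input. Call this a *reset*. Unmarked blocks send offsets to offsets and fix acc and rej. So the blocks of a stretch that precede a reset have no effect on the composition.

Keep only the last $m'=\lceil q^{-1}\ln(m/\eta)\rceil$ blocks of each longer stretch. These contain a reset except with probability $\eta/m$. The total cost of the deletions is at most $\eta$, and at most $m(m'+1)$ maps remain. ∎

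### 5.4 Exponential Slips

*Proof of Lemma 12.* Put $\kappa=\lceil\log(2/\theta)\rceil$ and $\eta=\gamma/8$. By (1),
$$\sum_{e'\ge e}\nu(d,e')\le D\theta^{-D}\nu(d,e)\le2^{\kappa D}\nu(d,e).$$
Lemma 17 therefore applies with $q=2^{-\kappa D}$. It leaves $T$ maps, where $\log T=O(D+\log(1/\gamma))$. Truncate their lists as in Section 5.2.

We now find their profile. Let $g$ be a power of two. Condition (1) gives $\pi_{u,d}(y-1)\ge\theta\,\pi_{u,d}(y)$ for $y\ge1$. Thus each multiple of $g$ carries at least a fraction $\theta^g/g\ge2^{-\kappa g}$ of the mass of the $g$ offsets starting there. So $\pi_{u,d}$ gives mass at least $2^{-\kappa g}$ to the multiples of $g$.

These multiples form an initial segment of our list of offsets. If $U_t<2^{-\kappa g}$, every run that leaves block $t$ therefore lands on a multiple of $g$. In that event $F_t^x$ has rank at most $\lceil D/g\rceil+2$.

For $j\ge\kappa$, take the largest power of two $g$ with $\kappa g\le j$. Then $g>j/(2\kappa)$. It follows that the maps have the profile
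$$M_0=N,\qquad M_j=\min\{N,\ \lfloor3+2\kappa D/j\rfloor\}\quad(j\ge1),$$
where $N=D+2$. For $j<\kappa$ this gives $M_j=N$, and there is nothing to check. With $I=\lceil\log T\rceil$,
$$\sum_{j=1}^{I}\log(2M_j)\le I\log6+\log\prod_{j=1}^{I}\Big(1+\frac{2\kappa D}{j}\Big)=I\log6+\log\binom{I+2\kappa D}{I}\le4I+2\kappa D.\tag{3}$$

Write $\Lambda=D+\log(1/\gamma)$. The sum in Lemma 16 is $O(\Lambda)$ by (3), and the local depth is $O(\Lambda)$ by (2). The remaining term is $O(\log^2\Lambda)=O(\Lambda)$. The circuit accepts if its table sends 0 to acc. Shortening, truncation and Lemma 16 together change the acceptance probability by at most $4\eta=\gamma/2$. ∎

This completes the proof of Theorem 5. The proof of part (b) is unchanged if rules have arbitrary input-independent concentrations and affinities, or if the slip law varies with position while satisfying (1).

### 5.5 Bounded and Power-Law Slips

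*Proof of Theorem 7(b).* We may assume $\mathcal R\ne\emptyset$. Since $\mu>0$, every position up to $L-S$ is live. At each of them, each rule is chosen with probability at least $\lambda\mu^S/|\mathcal R|$, and $|\mathcal R|\le2nD|\Sigma|^S$.

Let $E$ be the set of distances that some rule cuts with positive probability. Since $D$ is fixed, each $e\in E$ occurs at each live position with probability at least $q_0=2^{-O(S+\log n)}$. Let $g=\gcd E$. Every position visited is a multiple of $g$. By the classical bound on Frobenius numbers, every multiple of $g$ that is at least $D^2$ is a sum of elements of $E$.

Place checkpoints at the multiples of $2gD^2$ up to $L-S$. A run that has just reached or passed one checkpoint is at distance between $D^2$ and $2D^3$ from the next. It therefore visits the next one with probability at least $q_1=q_0^{2D^3}$. Two independent runs both visit it with probability at least $q_1^2$, and from there they can be coupled to agree.

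Put $\eta=1/48$. We may thus start the run $\lceil q_1^{-2}\ln(1/\eta)\rceil$ checkpoints before the last, or at 0 if there are too few, and change the acceptance probability by at most $\eta$. This leaves $T=2^{O(S+\log n)}$ blocks. Truncate the lists and apply Lemma 16 with the trivial profile $M_j=D+2$. We obtain a random circuit of depth $O(S+\log n)$ with constant margin, and Lemma 13 finishes the proof. ∎

*Proof of the remaining direction of Theorem 8.* Under a power law, every $\nu(d,e)$ is $\Omega(D^{-\alpha})$. Lemma 17 with $\eta=1/48$ leaves $T=(D+1)^{O(1)}$ maps. After the lists are truncated and the randomness is fixed, their composition is a branching program with $O(TD\ell)$ nodes. This random program has constant margin, so Lemma 13 gives $H(f)\le(D+1)^{O(1)}$. ∎

## 6 Other Noisy Memories

The position of a state molecule serves as a memory that is corrupted at each step. Lemma 16 applies to any memory of this kind.

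**Definition 18** *A* noisy memory *is a set $V$ of $N\ge2$ symbols, with a distribution $Q_v$ of read-outs for each $v\in V$. The* overlap *of $v$ and $v'$ is one minus the total variation distance between $Q_v$ and $Q_{v'}$.*

*A program starts with a fixed symbol. At step $t$ it receives a fresh read-out $y$ of the current symbol, reads one input bit chosen by $t$ and $y$, and writes a symbol determined by $t$, $y$ and that bit. After any fixed number of steps, the last symbol written determines the output.*

**Theorem 19** *Let $M_j$ be the largest size of a set of symbols whose pairwise overlaps are less than $2^{1-j}$.*

(a) *If $M_B=1$, then every $f$ computed reliably by a program of any length satisfies*
$$C(f)=O\Bigg(\sum_{j=0}^{B}\log(2M_j)+\log N\cdot\log(NB)\Bigg).$$

(b) *If five symbols have pairwise overlaps at most $2^{-j}$, then every $f$ with $C(f)\le j/2-3$ is computed reliably.*

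*Proof.* For (a), we couple the read-outs by correlated sampling, as in [7]. Let $\bar Q$ be the average of the $Q_v$, and let $\rho_v\le N$ be the density of $Q_v$ with respect to $\bar Q$. At each step, draw independent pairs $(y_k,z_k)$, with $y_k$ distributed as $\bar Q$ and $z_k$ uniform in $[0,N]$. The read-out of $v$ is the first $y_k$ with $z_k<\rho_v(y_k)$, and it has distribution $Q_v$.

Two symbols select the same pair with probability
$$\frac{\int\min(\rho_v,\rho_{v'})\,d\bar Q}{\int\max(\rho_v,\rho_{v'})\,d\bar Q},$$
which is at least half their overlap. Equal read-outs lead to equal symbols. So the steps are independent random maps with local depth $O(1)$ and profile $(M_j)$.

By Lemma 15, the last $T=O(2^BN\log N)$ steps have rank 1 except with probability $1/48$. All earlier steps may therefore be dropped. Lemmas 16 and 13 give the stated depth.

For (b), store the node of the program from Lemma 11 as one of the five symbols, and decode each read-out by maximum likelihood. A step fails with probability at most $4\cdot2^{-j}$. There are at most $4^{C(f)}\le2^j/64$ steps. ∎

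**Corollary 20** *Fix a dimension $k$ and let $0<\xi\le1$. Let a register hold one of at most $2^{1/\xi}$ points of $[-1,1]^k$, five of which are at mutual distance at least $1/2$. Suppose each read-out adds independent Gaussian noise of standard deviation $\xi$ to each coordinate. Then every reliably computable function has depth $O(\xi^{-2})$, and every function of depth at most $\Omega(\xi^{-2})-O(1)$ is reliably computable.*

*Proof.* Points at distance $z$ have overlap $\Pr[|Z|\ge z/(2\xi)]$, where $Z$ is standard normal. For $j\ge2$, this is at least $2^{1-j}$ whenever $z\le c\,\xi\sqrt j$, where $c>0$ is an absolute constant. Hence
$$M_j\le\Big(1+O\big(1/(\xi\sqrt j)\big)\Big)^k,$$
and $M_B=1$ for some $B=O(\xi^{-2})$.

Using $(1+\sqrt w)^2\le2(1+w)$ and the binomial estimate in (3), the sum in Theorem 19(a) is $O(\xi^{-2})$. So is the other term, since $\log N\le1/\xi$. The five separated points have overlaps at most $2\exp(-1/(32\xi^2))$, and Theorem 19(b) gives the second claim. ∎

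## 7 Discussion

Without errors, the depth of a computation is paid for in DNA, and the enzyme need only be able to distinguish the inputs. With errors, the enzyme must pay as well. Exponential slips force its range to grow in proportion to circuit depth. Bounded slips with mismatches place the burden on its sticky ends. In both cases, enzymes with logarithmic parameters still compute all of NC¹, at any fixed error rates within the model.

The error model is an idealization. We do not know which tail would describe an engineered enzyme of long range, which is why we have treated three. Leakage is also essential to the lower bound. If $\lambda=\mu=0$, an automaton can reject by stalling at an absent rule, and it then computes conjunctions of any size at constant range.

Our constructions are asymptotic. Their constants are large, and they use a separate pair of rules for each position, so they lack the sparseness achieved in [15]. It would be useful to know how few rule species a reliable automaton needs.

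Two other questions from [15] are not settled here. The first is whether *error-free* automata of logarithmic range and polynomial length exceed NC¹. The second concerns analog inputs. In the present model, it becomes the question of how finely a single molecule of range $D$ can compare two concentrations.
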